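\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{problem}{Problem}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\begin{document}

\title[Minimal gaps in rectangular billiards]{Logarithmic bounds for the minimal gap\\ of almost every rectangular billiard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an irrational $\alpha>0$, let $\delta_N(\alpha)$ be the smallest gap among the first $N$ eigenvalues $\alpha m^2+n^2$ of a rectangular billiard. Blomer, Bourgain, Radziwi\l\l{} and Rudnick proved that $\delta_N(\alpha)\ll N^{-1+\epsilon}$ for almost every $\alpha$. We replace $N^\epsilon$ by a power of $\log N$. For almost every $\alpha$ we show that
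$$
\delta_N(\alpha)\le\frac{(\log N)^{2.18}}{N}\ \text{ for all large $N$},\qquad
\delta_N(\alpha)\ge\frac{\log N}{N}\ \text{ for infinitely many $N$}.
$$
On the Riemann Hypothesis the exponent $2.18$ becomes $1.18$. The argument for the lower bound also shows that the squares violate a conjecture of Aistleitner, El-Baz and Munsch on minimal gaps modulo one.
\end{abstract}

\maketitle

\section{Introduction}

The letters $p$ and $r$ denote primes, as does $q$ until \S\ref{lowersec}. The arithmetical functions $\mu,\varphi,\omega,\tau$ have their usual meanings, $\|x\|$ is the distance from $x$ to the nearest integer, and `almost every' refers to Lebesgue measure. We write
$$
\kappa:=1-\frac{1+\log\log2}{\log2}=0.08607\ldots
$$
for the exponent in Erd\H{o}s's multiplication table problem.

Let $\alpha>0$ be irrational. The Dirichlet eigenvalues of the rectangle with sides $\pi/\sqrt\alpha$ and $\pi$ are the numbers $\alpha m^2+n^2$ with $m,n\ge1$. They are distinct, and we list them as $\lambda_1<\lambda_2<\cdots$. Weyl's law gives $\lambda_N\sim4\sqrt\alpha\,N/\pi$. The object of this paper is the minimal gap
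$$
\delta_N(\alpha):=\min_{1\le j<N}(\lambda_{j+1}-\lambda_j).
$$
The spectrum of a generic rectangle is expected to resemble a Poisson process. For such a process the minimal gap is usually of order $1/N$, and almost surely its maximal order is $(\log\log N)/N$; see \cite{Dev}.

Blomer, Bourgain, Radziwi\l\l{} and Rudnick \cite{BBRR} began the comparison of $\delta_N(\alpha)$ with this model. For almost every $\alpha$ they proved that
\begin{equation}\label{known}
\delta_N(\alpha)\ll_{\alpha,\epsilon}\frac{N^\epsilon}{N}\ \text{ for all $N$},\qquad
\delta_N(\alpha)\gg\frac{(\log N)^\kappa}{N}\ \text{ for infinitely many $N$}.
\end{equation}
The second estimate reflects the fact that differences of two squares lie in a multiplication table, which is a sparse set. Aistleitner, El-Baz and Munsch \cite{AEM} raised its exponent to $2\kappa$, and they also studied unusually small values of $\delta_N(\alpha)$. These results leave open whether the maximal order of $N\delta_N(\alpha)$ is bounded by any power of $\log N$. Our main result shows that it is.

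\begin{theorem}\label{upperthm}
Let $\epsilon>0$. For almost every $\alpha>0$ we have
\begin{equation}\label{upper}
\delta_N(\alpha)\le\frac{(\log N)^{2+2\kappa+\epsilon}}{N}\qquad\text{for all sufficiently large }N.
\end{equation}
If the Riemann Hypothesis holds, then the exponent may be replaced by $1+2\kappa+\epsilon$.
\end{theorem}

In the other direction, there are minimal gaps much larger than sparseness alone would produce. The mechanism applies equally to
$$
\delta^*_N(\alpha):=\min_{1\le m'<m\le N}\|\alpha m^2-\alpha m'^2\|,
$$
the minimal gap of the sequence $\alpha m^2$ modulo one.

\begin{theorem}\label{lowerthm}
Let $f:\N\to[1,\infty)$ be nondecreasing and suppose that
\begin{equation}\label{div}
\sum_{n\in\N}\frac1{nf(n)}=\infty.
\end{equation}
Then for almost every $\alpha>0$,
$$
\limsup_{N\to\infty}\frac{N\delta_N(\alpha)}{f(N)}=\limsup_{N\to\infty}\frac{N^2\delta^*_N(\alpha)}{f(N)}=\infty.
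$$
\end{theorem}

\noindent The two theorems and a zero--one law give the following statement.

\begin{corollary}\label{expcor}
There is an absolute constant $\vartheta$ with $1\le\vartheta\le2+2\kappa$ such that
$$
\limsup_{N\to\infty}\frac{\log\big(N\delta_N(\alpha)\big)}{\log\log N}=\vartheta\qquad\text{for almost every }\alpha>0.
$$
On the Riemann Hypothesis, $\vartheta\le1+2\kappa$.
\end{corollary}

\noindent The earlier results correspond to $2\kappa\le\vartheta\le\infty$. We do not determine $\vartheta$ exactly. We expect it to equal $1$; see \S\ref{finalsec}.

For a sequence of distinct integers $a_n$, let $C_N$ be the number of distinct differences $a_m-a_n$ with $m,n\le N$. It is conjectured in \cite[Equation (7)]{AEM} that, for almost every $\alpha$, the minimal gap of $a_1\alpha,\dots,a_N\alpha$ modulo one is at most $(\log N)^\epsilon/C_N$ for all large $N$. Hauke-Treuer and Munsch \cite{HM} recently proved this with $2+\epsilon$ in place of $\epsilon$, and with $1+\epsilon$ for increasing sequences of polynomial growth. Theorem \ref{lowerthm} shows that the conjecture fails for the squares.

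\begin{corollary}\label{sqcor}
Let $a_n=n^2$. For almost every $\alpha$ there are infinitely many $N$ with
$$
\delta^*_N(\alpha)\ge\frac{(\log N)^{0.91}}{C_N}.
$$
\end{corollary}

As in \cite{BBRR}, the upper bound comes from a mean value of Dirichlet polynomials. We estimate it by the factorisation method of Matom\"aki and Radziwi\l\l{} \cite{MR}, with a shortest factor of polylogarithmic length as in the work of Ter\"av\"ainen \cite{Ter}. The idea of feeding correlation bounds for a sparse set into that method is taken from \cite{Ter,MR2}. What is specific to our problem is that we work with \emph{reduced} fractions whose numerator and denominator lie in a multiplication table. Lemma \ref{detlem} shows that close pairs of such fractions are hardly more frequent than in a random set of the same size.

\section{Preliminaries for Theorem \ref{upperthm}}

Fix $0<\epsilon\le1/100$ and $M\ge2$, and let $X$ be large in terms of both. Implied constants may depend on $\epsilon$ and $M$ unless they are called absolute. Put
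$$
\LL:=\log X,\qquad L:=\log\LL,\qquad V:=X^{1/2},\qquad\rho:=\LL^{-\kappa}L^{-3/2}.
$$

Let $H(x,y)$ be the number of positive integers up to $x$ with a divisor in $(y,2y]$. A theorem of Ford \cite{Ford} states that
\begin{equation}\label{ford}
H(x,y)\asymp\frac{x}{(\log y)^\kappa(\log\log y)^{3/2}}\qquad(100\le y\le\sqrt x).
\end{equation}
Consider the multiplication table
$$
\M(U,U'):=\{uv:\ u,v\in\N,\ u\le U,\ v\le U'\}.
$$
If $U\le U'$, its cardinality lies between $H(UU'/4,U/4)$ and $\sum_{i\ge0}H(UU'/2^i,U/2^{i+1})$. We bound the terms with $2^i>U^{1/2}$ trivially and apply (\ref{ford}) to the rest. This gives
\begin{equation}\label{table}
|\M(U,U')|\asymp\rho\,UU'\qquad(X^{1/5}\le U,U'\le X).
\end{equation}
If $g\mid uv$, then $g=g_1g_2$ with $g_1\mid u$ and $g_2\mid v$. Hence a table contains every divisor of each of its elements, and (\ref{table}) yields
\begin{equation}\label{multiples}
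|\{a\in\M(U,V):g\mid a\}|\ll\frac{\tau(g)}g\,\rho\,UV\qquad(X^{1/4}\le U\le V,\ g\le X^{1/20}).
\end{equation}
The constants in (\ref{table}) and (\ref{multiples}) are absolute.

Typical elements of the table have about $L/\log2$ prime factors. We use this through the classical device of exponential weights, for which see \cite{HT}. Set
$$
z:=X^{1/L^2},\qquad k:=\left\lfloor\frac{(1-\epsilon)L}{\log2}\right\rfloor,\qquad
\omega^*(n):=|\{p\mid n:\ \LL<p\le z\}|.
$$
By Mertens' theorem,
$$
\sigma:=\sum_{\LL<p\le z}\frac1p=L+O(\log L).
$$

\begin{lemma}\label{setlem}
There is an absolute constant $\gamma\in(0,1)$ with the following property. Let $\PP$ be a set of primes up to $X^{1/20}$ with $\sum_{p\in\PP}1/p\le\gamma$. For $X^{1/4}\le U\le V$, let $\A(U)$ consist of those $a\in\M(U,V)$ which have no prime factor in $\PP$ and satisfy
$$
a\ge\gamma UV\qquad\text{and}\qquad\omega^*(a)\ge k.
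$$
Then $\A(U)\times\A(V)$ contains $\gg\rho^2UV^3$ coprime pairs.
\end{lemma}

\begin{proof}
The set $\M(U,V)\times\M(V,V)$ has $\asymp\rho^2UV^3$ elements. By (\ref{multiples}), and the trivial bound when $g>X^{1/20}$, the number of them with greatest common divisor exceeding $G$ is
$$
\ll\rho^2UV^3\sum_{g>G}\frac{\tau(g)^2}{g^2}+UV^3X^{-1/20}.
$$
So for a suitable absolute constant $G$, at least half of the pairs have greatest common divisor at most $G$. On these pairs, cancelling the common factor is an at most $G$-to-one map into the same product of tables. The product therefore contains at least $c_1\rho^2UV^3$ coprime pairs, where $c_1>0$ is absolute.

We now count the elements of $\M(U,V)\setminus\A(U)$; the case $U=V$ is included. If $uv<\gamma UV$, then $u<\gamma^{1/2}U$ or $v<\gamma^{1/2}V$. By (\ref{table}) this accounts for $O(\gamma^{1/2}\rho UV)$ elements. By (\ref{multiples}), $O(\gamma\rho UV)$ elements have a prime factor in $\PP$. Both constants are absolute.

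For the last condition we use the standard bound
$$
\sum_{n\le x}h(n)\ll x\exp\Big(-\sum_{p\le x}\frac{1-h(p)}p\Big)
$$
for multiplicative $h:\N\to[0,1]$; see \cite[Chapter 0]{HT}. The difference $\omega^*(uv)-\omega^*(u)$ counts the primes in $(\LL,z]$ dividing $v$ but not $u$. Also $\sum_{p\mid u,\,p>\LL}1/p\le1$ for $u\le X$. Take $\theta:=1/(2\log2)<1$, and sum first over $v$ and then over $u$. The number of elements with $\omega^*<k$ is at most
$$
\sum_{u\le U}\sum_{v\le V}\theta^{\omega^*(uv)-k}\ll UV\theta^{-k}e^{-2(1-\theta)\sigma}\ll UV\LL^{-\kappa-2\epsilon/5}.
$$
Here we used that $\log(1/\theta)/\log2=0.471\ldots$ and that this number minus $2(1-\theta)$ equals $-\kappa$. The last bound is $o(\rho UV)$. Thus, if $\gamma$ is small enough, at most $\frac12c_1\rho^2UV^3$ of the coprime pairs are lost.
\end{proof}

The next lemma is our overlap estimate. Apart from the factor $\LL^{4\epsilon}$, it saves the density $\rho$ in each of the four variables.

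\begin{lemma}\label{detlem}
Let $C\ge1$ be fixed and let $X^{9/10}\le A\le X$. Let $\W$ be the set of coprime pairs $(a,b)\in\N^2$ with
$$
A/C\le a\le CA,\qquad b\le X,\qquad\omega^*(a)\ge k,\qquad\omega^*(b)\ge k.
$$
Then for every integer $h$ with $0<|h|\le\LL$,
$$
|\{(a,b),(a',b')\in\W:\ ab'-a'b=h\}|\ll_C\rho^4\LL^{4\epsilon}AX.
$$
\end{lemma}

\begin{proof}
Let $\D$ be the set of products of at most $k$ distinct primes from $(\LL,z]$. Its elements are at most $z^k=X^{o(1)}$. Put $y:=1/\log2$ and $w(d):=y^{-k}(y-1)^{\omega(d)}$, so that $0<w(d)\le1$. If $\omega^*(n)\ge k$, choose $k$ of the primes counted by $\omega^*(n)$ and sum over the divisors of their product. This shows that $\sum_{d\mid n,\,d\in\D}w(d)\ge1$. Moreover
\begin{equation}\label{mass}
\sum_{d\in\D}\frac{w(d)}d\le y^{-k}e^{(y-1)\sigma}\ll\rho\,\LL^\epsilon,
\end{equation}
because $\log y/\log2=0.528\ldots$ and $y-1-\log y/\log2=-\kappa$. The quantity to be estimated is at most
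\begin{equation}\label{foursum}
\sum_{d_1,\dots,d_4\in\D}w(d_1)\cdots w(d_4)\,N(d_1,\dots,d_4),
\end{equation}
where $N(d_1,\dots,d_4)$ counts the solutions with $d_1\mid a$, $d_2\mid b$, $d_3\mid a'$ and $d_4\mid b'$.

Fix the $d_i$ and a value of $a$ for which a solution exists, and put $n:=ad_4$. No prime factor of any $d_i$ divides $h$. A prime dividing both $ab'$ and $a'b$ does divide $h$, so $(b,d_4)=(d_3,n)=1$. As $(a,b)=1$, both $b$ and $d_3$ are coprime to $n$. Writing $b=d_2x_1$ and $a'=d_3x_2$, we obtain
\begin{equation}\label{cong}
x_1x_2\equiv h_1\pmod n,\qquad(x_1,n)=1,\qquad x_1\le X/d_2,\qquad x_2\le CA/d_3.
\end{equation}
Here $h_1$ is defined by $d_2d_3h_1\equiv-h\pmod n$, so that $(h_1,n)\le\LL$. The pair $(x_1,x_2)$ determines the solution.

Let $I_1$ and $I_2$ each consist of at most $n$ consecutive integers. By completion and Weil's bound for Kloosterman sums \cite[Corollary 11.12]{IK}, the number of $(x_1,x_2)\in I_1\times I_2$ satisfying the first two conditions in (\ref{cong}) is
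$$
\frac{\varphi(n)}{n^2}|I_1||I_2|+O\big((h_1,n)^{1/2}n^{1/2+o(1)}\big).
$$
We have $X^{9/10}\ll n\le X^{1+o(1)}$, so the range in (\ref{cong}) splits into $O(X^{1/5})$ such boxes. Hence (\ref{cong}) has $\ll X/(d_2d_3d_4)+X^{3/4}$ solutions. The first term dominates because $d_i\le X^{o(1)}$. There are $O(A/d_1)$ choices of $a$, and therefore
$$
N(d_1,\dots,d_4)\ll\frac{AX}{d_1d_2d_3d_4}.
$$
Insert this in (\ref{foursum}) and use (\ref{mass}).
\end{proof}

We also need three standard mean value estimates. The first follows from Gallagher's lemma \cite[Lemma 1]{Gal}. The other two are the discrete mean value theorem and the Hal\'asz--Montgomery inequality \cite[Theorems 9.4 and 9.6]{IK}.

\begin{lemma}\label{mvlem}
Let $T\ge2$. For finitely many real numbers $\xi$ and complex coefficients $c_\xi$,
\begin{equation}\label{gallagher}
\int_{-T}^T\Big|\sum_\xi c_\xi e^{it\xi}\Big|^2dt\ll T\sum_{|\xi-\xi'|\le1/T}|c_\xi c_{\xi'}|.
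\end{equation}
If $Y\ge1$ and $\U\subset[-T,T]$ is $1$-separated, then
\begin{align}
\sum_{t\in\U}\Big|\sum_{n\le Y}c_nn^{it}\Big|^2&\ll(Y+T)\log(2Y)\sum_{n\le Y}|c_n|^2,\label{discrete}\\
\sum_{t\in\U}\Big|\sum_{n\le Y}c_nn^{it}\Big|^2&\ll(Y+|\U|\,T^{1/2})\log(2T)\sum_{n\le Y}|c_n|^2.\label{halasz}
\end{align}
\end{lemma}

Finally we record two facts about primes. Write $\widehat\Psi(t):=\int_\R\Psi(s)e^{ist}\,ds$. If $\Psi$ is a fixed smooth function of compact support, then
\begin{equation}\label{vk}
\sum_q\frac{\log q}q\,\Psi(\log q-j)\,q^{it}=e^{ijt}\,\widehat\Psi(t)+O\big(\exp(-\LL^{1/4})\big)
\qquad(\epsilon\LL\le j\le\LL,\ |t|\le X^2).
\end{equation}
This is the usual consequence of the Vinogradov--Korobov zero-free region \cite[Chapter 8]{IK}. Indeed, up to the negligible contribution of prime powers, Mellin inversion expresses the sum through $-\zeta'/\zeta(1+s-it)$. One truncates at $|\mathrm{Im}\,s|=X$ and moves the contour to $\mathrm{Re}\,s=-\LL^{-7/10}$, passing the pole at $s=it$. On the Riemann Hypothesis we also have the classical estimate
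\begin{equation}\label{rh}
\sum_{p\le x}p^{it}\log p=\frac{x^{1+it}}{1+it}+O\big(x^{1/2}\log^2(x(|t|+2))\big)\qquad(x\ge2).
\end{equation}

\section{Proof of Theorem \ref{upperthm}}

We prove both assertions together. Let $\beta:=2$ in the unconditional case and $\beta:=1$ if the Riemann Hypothesis is assumed. Define
$$
\eta:=\frac1{2\beta}-3\epsilon,\qquad R:=\LL^{\beta+50\epsilon},\qquad\ell:=\lceil1/\epsilon\rceil,\qquad P:=R^\ell,\qquad T:=\frac{\rho^2X^2}R.
$$
Since $\epsilon\le1/100$, we have
\begin{equation}\label{savings}
R^{-2\eta}\le\LL^{-1-10\epsilon}\qquad\text{and}\qquad P^{-2\epsilon}\le R^{-2}\le\LL^{-2-100\epsilon}.
\end{equation}
We will show that for all $\alpha\in[1/M,M]$ outside a set of measure $O(\LL^{-1-5\epsilon})$ there are positive integers $u,v,u',v'$ with
\begin{equation}\label{goal}
u,v,u',v'\ll X^{1/2}\qquad\text{and}\qquad|\alpha uv-u'v'|\ll X/T.
\end{equation}

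This implies the theorem. We may suppose that $u\le v$ and $u'\le v'$. Then
$$
\alpha(2v+u)^2+(2v'-u')^2\qquad\text{and}\qquad\alpha(2v-u)^2+(2v'+u')^2
$$
are distinct eigenvalues of size $O(X)$. Their difference is $8(\alpha uv-u'v')$, which is $O(\LL^{\beta+2\kappa+51\epsilon}/X)$. The exceptional measures are summable as $X$ runs over the powers of two. By the Borel--Cantelli Lemma, almost every $\alpha\in[1/M,M]$ satisfies (\ref{goal}) for all large such $X$. Given $N$, Weyl's law allows us to choose a power of two $X\asymp N$ for which both eigenvalues are at most $\lambda_N$. As $\epsilon$ and $M$ are arbitrary, the theorem follows.

The proof of (\ref{goal}) has three steps. The first reduces it to a mean value. The second uses Lemma \ref{detlem} to treat the frequencies at which one of two short sums over primes is small. The third shows that the remaining frequencies are too few to matter.

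\medskip

\emph{Step 1.} Let $\gamma$ be as in Lemma \ref{setlem}. Fix a smooth, compactly supported $\Psi:\R\to[0,1]$ with $\Psi(s)=1$ for $|s|\le\log(4M/\gamma)+1$. Let $J$ be the set of integers in $[\epsilon\LL,(1+\gamma/2)\epsilon\LL]$. Let $\PP$ consist of the primes in $(R,2R]\cup(P,2P]$, together with the primes $q$ such that $\Psi(\log q-j)\ne0$ for some $j\in J$. All of these are below $X^{1/20}$, and
$$
\sum_{p\in\PP}\frac1p\le\log(1+\gamma/2)+o(1)\le\gamma.
$$
For $j\in J$ put $U_j:=V/(RPe^j)$, which lies in $[X^{1/4},V]$. Let $\cS_j$ be the set of coprime pairs in $\A(U_j)\times\A(V)$. By Lemma \ref{setlem},
\begin{equation}\label{Sj}
|\cS_j|\gg\rho^2Y_j,\qquad\text{where}\qquad Y_j:=U_jV^3=\frac{X^2}{RPe^j}\ge X^{2-2\epsilon}.
\end{equation}

Let $\mathbb E$ denote the following average. Choose $j\in J$ uniformly and then $(a,b)\in\cS_j$ uniformly. Independently, choose primes $r\in(R,2R]$ and $p\in(P,2P]$ uniformly. For every such choice,
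\begin{equation}\label{ratio}
\gamma\le\frac{rpe^ja}b\le\frac4\gamma.
\end{equation}

As a kernel we take
$$
W(x):=c_2\Big(1-\frac{x^2}{c_3^2}\Big)\Big(\frac{\sin(x/4)}{x/4}\Big)^4,
$$
where $c_3$ is so large that the integral is positive, and $c_2>0$ makes the integral equal to $1$. Then $W(x)\ll(1+x^2)^{-1}$ and $W(x)\le0$ for $|x|\ge c_3$. The transform $\widehat W$ is bounded and supported on $[-1,1]$. With $W_T(x):=TW(Tx)$, define
\begin{align*}
F(x)&:=\mathbb E\sum_q\frac{\log q}q\,\Psi(\log q-j)\,W_T\Big(x-\log\frac{rpqa}b\Big),\\
F_0(x)&:=\mathbb E\int_\R\Psi(s)\,W_T\Big(x-s-\log\frac{rpe^ja}b\Big)\,ds.
\end{align*}
By (\ref{ratio}) and the choice of $\Psi$, we have $F_0(x)=1+O(1/T)$ for $|x|\le\log M$.

Suppose that $F(-\log\alpha)>0$. Then some term with $q\asymp e^j$ has $|\log(\alpha rpqa/b)|<c_3/T$, and so $|\alpha rpqa-b|\ll X/T$. Now $b\in\M(V,V)$, and $a=u_0v$ with $u_0\le U_j$ and $v\le V$. Since $rpqu_0\ll V$, this gives (\ref{goal}). Chebyshev's inequality therefore bounds the measure of the exceptional set by a constant times $\int_\R|F-F_0|^2$.

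Let $S_R(t)$ be the average of $r^{it}$ over the primes in $(R,2R]$, and define $S_P(t)$ in the same way. Let $Q_j(t)$ be the left side of (\ref{vk}), and put
\begin{gather*}
G_j(t):=\frac1{|\cS_j|}\sum_{(a,b)\in\cS_j}\Big(\frac ab\Big)^{it},\qquad
B(t):=\frac1{|J|}\sum_{j\in J}Q_j(t)G_j(t),\\
D(t):=\frac1{|J|}\sum_{j\in J}\big(Q_j(t)-e^{ijt}\widehat\Psi(t)\big)G_j(t).
\end{gather*}
The Fourier transform of $F-F_0$ is $\widehat W(t/T)S_R(t)S_P(t)D(t)$. By Plancherel's theorem it remains to prove that
\begin{equation}\label{meanvalue}
\int_{-T}^T|S_RS_PD|^2\,dt\ll\LL^{-1-5\epsilon}.
\end{equation}
We cover $[-T,T]$ by its three subsets
\begin{gather*}
\T_1:=\{|S_R|\le R^{-\eta}\},\qquad\T_2:=\{|S_R|>R^{-\eta},\ |S_P|\le P^{-\eta-\epsilon}\},\\
\T_3:=\{|S_P|\ge P^{-\eta-\epsilon}\}.
\end{gather*}

\medskip

\emph{Step 2.} Let $Z$ be either $S_P$ or $S_R^\ell$. We claim that
\begin{equation}\label{claim}
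\int_{-T}^T|ZD|^2\,dt\ll\LL^{5\epsilon}.
\end{equation}
As $|Z|\le1$ and $|D-B|\le|\widehat\Psi|$, it is enough to prove this with $B$ in place of $D$.

In both cases $Z(t)=\sum_mz_mm^{it}$, where $P<m\le2^\ell P$, every prime factor of $m$ lies in $(R,2R]\cup(P,2P]$, and $0\le z_m\ll L^\ell/P$. Multiplying out, we obtain
$$
Z(t)B(t)=\sum_{n,b}c(n,b)\Big(\frac nb\Big)^{it},\qquad n=mqa.
$$
The coefficients are nonnegative, and their sum is $B(0)\ll1$. Since $a$ has no prime factor in $\PP$, the integer $n$ determines $m$, $q$ and $a$. There are then $O(1)$ possible values of $j$. Using $|J|\asymp\LL$ and (\ref{Sj}), we find that
$$
c(n,b)\ll\frac{L^\ell}P\cdot\frac1\LL\cdot\frac\LL{e^j}\cdot\frac{RPe^j}{\rho^2X^2}=\frac{L^\ell}T.
$$

Put $A:=X/R$, so that $T=\rho^2AX$. Suppose that $c(n,b)\ne0$. Then $n\asymp A$ and $\omega^*(n),\omega^*(b)\ge k$. Also $(n,b)=1$, because $(a,b)=1$ and $b$ has no prime factor in $\PP$. Thus $(n,b)$ lies in the set $\W$ of Lemma \ref{detlem}. If two such pairs satisfy $|\log(n/b)-\log(n'/b')|\le1/T$, then
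$$
|nb'-n'b|\ll AX/T=\rho^{-2}=o(\LL).
$$
By coprimality, the determinant vanishes only when the two pairs are equal. Hence (\ref{gallagher}) and Lemma \ref{detlem} give
$$
\int_{-T}^T|ZB|^2\,dt\ll T\cdot\frac{L^\ell}T+T\Big(\frac{L^\ell}T\Big)^2\rho^{-2}\cdot\rho^4\LL^{4\epsilon}AX\ll L^{2\ell}\LL^{4\epsilon},
$$
which proves (\ref{claim}).

On $\T_1$ we have $|S_RS_P|\le R^{-\eta}|S_P|$. On $\T_2$ we have
$$
|S_RS_P|\le P^{-\eta-\epsilon}\le P^{-\eta-\epsilon}\big(R^\eta|S_R|\big)^\ell=P^{-\epsilon}|S_R^\ell|.
$$
The two cases of (\ref{claim}), together with (\ref{savings}), now show that
\begin{equation}\label{T12}
\int_{\T_1\cup\T_2}|S_RS_PD|^2\,dt\ll\big(R^{-2\eta}+P^{-2\epsilon}\big)\LL^{5\epsilon}\ll\LL^{-1-5\epsilon}.
\end{equation}

\medskip

\emph{Step 3.} We first show that every $1$-separated set $\U\subset\T_3$ satisfies
\begin{equation}\label{few}
|\U|\ll X^{1-5\epsilon}.
\end{equation}

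Suppose that $\beta=2$, and let $\nu:=\lceil\log T/\log P\rceil$. The Dirichlet polynomial $S_P^\nu$ has length at most $(2P)^\nu$. Its coefficients are nonnegative, sum to $1$, and are at most $\nu!\,(2P^{-1}\log P)^\nu$. Since $T\le P^\nu$ and $4\nu\log P\le12\LL\le R\le P^\epsilon$, estimate (\ref{discrete}) gives
$$
|\U|\,P^{-2\nu(\eta+\epsilon)}\le\sum_{t\in\U}|S_P(t)|^{2\nu}\ll\LL\,(4\nu\log P)^\nu\le\LL P^{\epsilon\nu}.
$$
Now $2\eta+3\epsilon=\frac12-3\epsilon$ and $P^\nu\le PX^2$. As $P$ is a fixed power of $\LL$, (\ref{few}) follows.

Suppose instead that $\beta=1$. Then (\ref{rh}) and partial summation give
$$
S_P(t)\ll\frac1{1+|t|}+P^{-1/2}\LL^2\qquad(|t|\le T).
$$
By (\ref{savings}), the second term is $o(P^{-1/2+2\epsilon})=o(P^{-\eta-\epsilon})$. Hence $\T_3\subset[-P,P]$, and (\ref{few}) holds again.

Next we bound $G_j$ on $\U$. M\"obius inversion gives
$$
G_j(t)=\frac1{|\cS_j|}\sum_{d\le X}\mu(d)A_d(t)\overline{A'_d(t)},
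$$
where
$$
A_d(t):=\sum_{\substack{a\in\A(U_j)\\d\mid a}}(a/d)^{it},\qquad A'_d(t):=\sum_{\substack{b\in\A(V)\\d\mid b}}(b/d)^{it}.
$$
Removing the complex conjugation does not change the modulus of a term. The product $A_dA'_d$ is an ordinary Dirichlet polynomial of length at most $Y_j/d^2$, with $n$th coefficient at most $\tau(n)$. By (\ref{Sj}) and (\ref{few}) we have $|\U|T^{1/2}\ll Y_j$. Thus (\ref{halasz}) and the bound $\sum_{n\le x}\tau(n)^2\ll x\log^3(2x)$ yield
$$
\sum_{t\in\U}|A_d(t)A'_d(t)|^2\ll\frac{Y_j^2\LL^4}{d^2}.
$$
By Minkowski's inequality and (\ref{Sj}),
$$
\Big(\sum_{t\in\U}|G_j(t)|^2\Big)^{1/2}\ll\rho^{-2}\LL^2\sum_{d\le X}\frac1d\ll\LL^4.
$$

For each integer $n$ such that $\T_3\cap[n,n+1]$ is nonempty, choose a point of this set at which $|G_j|$ is largest. Separating even and odd $n$ gives two $1$-separated sets, and so $\int_{\T_3}|G_j|^2\,dt\ll\LL^8$. By (\ref{vk}) and the Cauchy--Schwarz inequality,
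$$
\int_{\T_3}|S_RS_PD|^2\,dt\ll\exp(-2\LL^{1/4})\,\frac1{|J|}\sum_{j\in J}\int_{\T_3}|G_j|^2\,dt\ll\LL^{-2}.
$$
Together with (\ref{T12}) this proves (\ref{meanvalue}), and with it the theorem. \hfill$\Box$

\medskip

\noindent\emph{Remark.} The Riemann Hypothesis is used only to obtain (\ref{few}) with $\eta$ close to $1/2$. Without it, the restriction $\eta<1/4$ comes from the need to have fewer than about $T^{1/2}$ points in (\ref{halasz}). This accounts for the whole difference between the two exponents in Theorem \ref{upperthm}.

\section{Approximation with denominators outside the table}\label{lowersec}

Large minimal gaps come from very good rational approximations to $\alpha$ whose denominators have no divisor near their square root. We find such approximations with the following theorem from \cite{DS}. From now on $q$ denotes a positive integer.

\begin{theorem}[Duffin and Schaeffer]\label{dsthm}
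Let $\psi:\N\to[0,1/2]$ satisfy
$$
\sum_{q\in\N}\psi(q)=\infty\qquad\text{and}\qquad
\limsup_{Q\to\infty}\Big(\sum_{q\le Q}\frac{\varphi(q)}q\psi(q)\Big)\Big(\sum_{q\le Q}\psi(q)\Big)^{-1}>0.
$$
Then for almost every $\alpha$ there are infinitely many coprime pairs $(b,q)$ with $|q\alpha-b|<\psi(q)$.
\end{theorem}

Call $q\ge3$ \emph{unbalanced} if it has no divisor in the interval
$$
\big[\,q^{1/2}(\log q)^{-3},\ q^{1/2}(\log q)^3\,\big].
$$
Suppose that $q\in(x/2,x]$ is not unbalanced. Passing to the complementary divisor if necessary, we see that $q$ has a divisor between $x^{1/2}(\log x)^{-4}$ and $x^{1/2}$, provided $x$ is large. We cover this range by $O(\log\log x)$ dyadic intervals and apply (\ref{ford}). The number of such $q$ is $O(x(\log x)^{-\kappa})$. Hence the unbalanced integers have natural density one.

\begin{lemma}\label{cusplem}
Let $q$ be unbalanced and $(b,q)=1$. Suppose that $|q\alpha-b|=1/(Kq)$ with $2\le K\le(\log q)^3$. Then
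$$
\|\alpha(m^2-m'^2)\|\ge\frac1{2q}\qquad\text{whenever}\qquad1\le m'<m\le\tfrac12(Kq)^{1/2}.
$$
\end{lemma}

\begin{proof}
Put $a:=m^2-m'^2$, so that $0<a\le Kq/4$. Suppose that $a=gq$ for some integer $g$. Then $v:=m+m'$ divides $gq$ and satisfies $q^{1/2}\le v\le(Kq)^{1/2}$. The divisor $(v,q)$ of $q$ lies between $v/g$ and $v$, and hence between $q^{1/2}/K$ and $Kq^{1/2}$. This is impossible because $q$ is unbalanced. Therefore $q\nmid a$, and
$$
\|\alpha a\|\ge\Big\|\frac{ab}q\Big\|-a\Big|\alpha-\frac bq\Big|\ge\frac1q-\frac1{4q}.\qedhere
$$
\end{proof}

\subsection{Proof of Theorem \ref{lowerthm}}

By (\ref{div}) and Cauchy's condensation test, $\sum1/(qf(q^2))$ diverges. Fix an integer $C\ge2$. Let $\psi(q):=1/(Cqf(q^2))$ if $q$ is unbalanced, and let $\psi(q):=0$ otherwise. The unbalanced integers have density one, so the sum of $\varphi(q)/q$ over the unbalanced $q\le x$ is asymptotic to $6x/\pi^2$. Since $1/(qf(q^2))$ is decreasing, partial summation shows that $\psi$ satisfies both hypotheses of Theorem \ref{dsthm}.

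The Borel--Cantelli Lemma shows that almost every $\alpha$ satisfies $\|q\alpha\|\ge q^{-1}(\log q)^{-3}$ for all large $q$. Consequently, for almost every $\alpha>0$ and every $C$, there are infinitely many $q$ for which Lemma \ref{cusplem} applies with $K\ge Cf(q^2)$.

Take a large such $q$. With $N:=\lfloor\frac12(Kq)^{1/2}\rfloor\le q^2$, the lemma gives
$$
N^2\delta^*_N(\alpha)\gg K\ge Cf(N).
$$

Now let $N$ instead be the number of eigenvalues not exceeding $\alpha Kq/4$. Then $N\asymp_\alpha Kq$, and so $N\le q^2$. Each of these eigenvalues $\alpha m^2+n^2$ has $m\le\frac12(Kq)^{1/2}$. Two of them with the same $m$ differ by a nonzero integer. Two of them with different values of $m$ differ by at least $1/(2q)$, by the lemma. Hence
$$
N\delta_N(\alpha)\gg_\alpha K\ge Cf(N).
$$
The implied constants do not depend on $C$, which is arbitrary. \hfill$\Box$

\subsection{Proof of Corollary \ref{expcor}}

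Let $\vartheta(\alpha)$ be the upper limit in the statement, and let $\Delta(\alpha,X)$ be the minimal gap among the eigenvalues up to $X$. By Weyl's law,
$$
\vartheta(\alpha)=\limsup_{X\to\infty}\frac{\log\big(X\Delta(\alpha,X)\big)}{\log\log X}.
$$
Let $\alpha'=\alpha u^2/v^2$ with $u,v\in\N$. The identity $\alpha'(vm)^2+(un)^2=u^2(\alpha m^2+n^2)$ shows that $\Delta(\alpha',u^2X)\le u^2\Delta(\alpha,X)$. Thus $\vartheta(\alpha')\le\vartheta(\alpha)$, and equality holds by symmetry. A measurable function on $(0,\infty)$ which is invariant under a dense group of dilations is constant almost everywhere. The bounds for the constant follow from Theorem \ref{upperthm}, and from Theorem \ref{lowerthm} with $f(n)=\log(3n)$. \hfill$\Box$

\subsection{Proof of Corollary \ref{sqcor}}

If $u\le v\le N/3$, then $8uv=(2v+u)^2-(2v-u)^2$ is a difference of two of the first $N$ squares. By (\ref{table}),
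$$
C_N\gg N^2(\log N)^{-\kappa}(\log\log N)^{-3/2}.
$$
Theorem \ref{lowerthm} gives $\delta^*_N(\alpha)\ge N^{-2}\log N$ infinitely often for almost every $\alpha$. Since $1-\kappa>0.91$, the result follows. \hfill$\Box$

\section{Concluding comments}\label{finalsec}

We believe that Theorem \ref{lowerthm} describes the largest minimal gaps correctly, so that the series in (\ref{div}) gives an exact criterion.

\begin{conjecture}\label{conj}
Let $f:\N\to[1,\infty)$ be nondecreasing with $\sum1/(nf(n))<\infty$. Then $N\delta_N(\alpha)=o(f(N))$ for almost every $\alpha>0$. In particular, $\vartheta=1$.
\end{conjecture}

Our reason is only heuristic. The region $|a|\le X$, $|\alpha a-b|\le K/X$ usually contains about $K$ primitive lattice points. One expects a proportion of about $\rho^2$ of them to have both coordinates in the multiplication table. When $K$ is near $\log X$, the chance that all of them fail should be negligible. The exception occurs when the lattice points in the region are collinear, which happens on a set of $\alpha$ of measure about $1/K$. This is the situation of Lemma \ref{cusplem}.

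A variance estimate cannot be expected to bound the chance of failure by less than $1/(\rho^2K)$. The exponent $1+2\kappa$ therefore appears to be the limit of the method used here, and a natural intermediate goal is to reach it unconditionally.

\begin{problem}
Show, without assuming the Riemann Hypothesis, that $\vartheta\le1+2\kappa$.
\end{problem}

For the sequence $\alpha m^2$ only one coordinate has to lie in the table. The bound of \cite{HM} and Theorem \ref{lowerthm} place the corresponding exponent between $1$ and $1+\kappa$. This makes it a simpler test case for any approach to Conjecture \ref{conj} through higher moments.

\begin{problem}
Show that $\delta^*_N(\alpha)\ll N^{-2}(\log N)^{1+\epsilon}$ for almost every $\alpha$ and every $\epsilon>0$.
\end{problem}

\begin{thebibliography}{99}

\bibitem{AEM} C. Aistleitner, D. El-Baz and M. Munsch, \emph{Difference sets and the metric theory of small gaps}, Int. Math. Res. Not. (2023), 3848--3884.

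\bibitem{BBRR} V. Blomer, J. Bourgain, M. Radziwi\l\l{} and Z. Rudnick, \emph{Small gaps in the spectrum of the rectangular billiard}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 50 (2017), 1283--1300.

\bibitem{Dev} L. Devroye, \emph{Upper and lower class sequences for minimal uniform spacings}, Z. Wahrsch. Verw. Gebiete 61 (1982), 237--254.

\bibitem{DS} R. J. Duffin and A. C. Schaeffer, \emph{Khintchine's problem in metric Diophantine approximation}, Duke Math. J. 8 (1941), 243--255.

\bibitem{Ford} K. Ford, \emph{The distribution of integers with a divisor in a given interval}, Ann. of Math. (2) 168 (2008), 367--433.

\bibitem{Gal} P. X. Gallagher, \emph{A large sieve density estimate near $\sigma=1$}, Invent. Math. 11 (1970), 329--339.

\bibitem{HT} R. R. Hall and G. Tenenbaum, \emph{Divisors}, Cambridge Tracts in Mathematics 90, Cambridge University Press, 1988.

\bibitem{HM} M. Hauke-Treuer and M. Munsch, \emph{Diophantine approximation with restricted denominators, metric gaps, and GCD sums of rough numbers}, arXiv:2611.41149.

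\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, AMS Colloquium Publications 53, 2004.

\bibitem{MR} K. Matom\"aki and M. Radziwi\l\l, \emph{Multiplicative functions in short intervals}, Ann. of Math. (2) 183 (2016), 1015--1056.

\bibitem{MR2} K. Matom\"aki and M. Radziwi\l\l, \emph{Multiplicative functions in short intervals II}, arXiv:2007.04290.

\bibitem{Ter} J. Ter\"av\"ainen, \emph{Almost primes in almost all short intervals}, Math. Proc. Cambridge Philos. Soc. 161 (2016), 247--281.

\end{thebibliography}

\end{document}
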